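\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hnu}{\hat{\nu}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfinv}{erfinv}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A least-squares proof of the exact $\ell_1$-optimization weak thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stojnic \cite{Sto09,Sto13} determined how many Gaussian linear equations
$\ell_1$-optimization needs in order to recover a sparse vector with a given
support and given signs. We give a short elementary proof of his theorem. It
covers success and failure, each with an exponentially small exceptional
probability, for both general and nonnegative vectors. We look at the dual
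certificate closest to an independent Gaussian vector. It is a least-squares
residual, and rotational invariance gives the exact law of its set of tight
constraints. The threshold then follows from Chernoff's bound for two sums of
independent scalar variables. No Gaussian comparison inequality, concentration
inequality for Lipschitz functions, or formula of integral geometry is used.
\end{abstract}

\noindent{\bf Index Terms: Under-determined linear systems;
$\ell_1$-optimization; weak threshold; least squares.}

\section{Introduction}
\label{sec:intro}

The problem studied in this paper is the recovery of a $k$-sparse vector
$x\in\R^n$, that is, one with at most $k$ nonzero entries, from
\begin{equation}
Ax=y, \label{eq:system}
\end{equation}
where the $m\times n$ matrix $A$ and the vector $y$ are known. The entries of
$A$ are independent standard normal variables. We work in the linear regime
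$m=\alpha n$, $k=\beta n$, with $\alpha,\beta\in(0,1)$ fixed. An event has
\emph{overwhelming probability} if its probability is at least $1-e^{-cn}$ for
all large $n$, where $c>0$ does not depend on $n$. The recovery method is
\begin{equation}
\min_z \|z\|_1\quad\text{subject to}\quad Az=y. \label{eq:l1}
\end{equation}

Cand\`es and Tao \cite{CT05} showed that (\ref{eq:l1}) can recover vectors whose
sparsity is proportional to $n$. There are two ways to ask for the best
proportion. The \emph{strong threshold} concerns all $k$-sparse vectors at once.
The \emph{weak threshold}, our subject, concerns the vectors with one prescribed
support and one prescribed choice of signs. We describe it by the critical value
$\alpha_w$ of $\alpha$ at a given $\beta$.

Donoho \cite{Don06} and, for nonnegative vectors, Donoho and Tanner \cite{DT05}
computed weak thresholds from the asymptotics of the internal and external
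angles of polytopes. Stojnic took a probabilistic route, based on Gordon's
comparison inequality for Gaussian processes \cite{Gor88}. He proved success for
$\alpha>\alpha_w$ in \cite{Sto09}, and in \cite{Sto13} he proved failure for
$\alpha<\alpha_w$ by applying the inequality to a dual problem. The two halves
form the main theorem of \cite{Sto13} (Theorem 3 there; Theorem 5 is its
analogue for nonnegative vectors).

The shortest proofs we know of today follow one of two lines. The first is a
streamlined form of Stojnic's \cite{CRPW12,StoMesh,TOH15,HR22}. It combines
Gordon's inequality, convex duality, Gaussian concentration, and matching upper
and lower estimates of a Gaussian width. The second is due to Amelunxen, Lotz,
McCoy and Tropp \cite{ALMT14}. It combines the conic kinematic formula, a
concentration theorem for conic intrinsic volumes, and matching estimates of a
statistical dimension. There is also a proof by approximate message passing
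\cite{BLM15}. Each of these rests on a substantial general theorem.

Here the place of that theorem is taken by Lemma \ref{lem:ls}, an observation
about ordinary least squares whose proof takes a few lines. From it we deduce
that, in every dimension, the probability of recovery lies between $p$ and $2p$,
where
\[
p=P\bigl(\tau>0,\ \ k+\#\{i>k:|g_i|\ge\tau\}\le m\bigr).
\]
In this formula the $g_i$ are independent standard normal variables and $\tau$
is the root of
\[
\sum_{i\le k}(g_i-\tau)+\sum_{i>k}(|g_i|-\tau)_+=0 .
\]
Both halves of the theorem then follow from the law of large numbers in
Chernoff's form. Several ingredients have precedents, which we identify as they
appear and in Section \ref{sec:discuss}.

Section \ref{sec:lemmas} contains the two lemmas on which the argument rests.
Section \ref{sec:general} determines the threshold for general $x$, and Section
\ref{sec:signed} does so for $x$ known to be nonnegative. Section
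\ref{sec:discuss} relates the proof to earlier work.

\section{Key lemmas}
\label{sec:lemmas}

We take two textbook facts for granted.
\begin{itemize}
\item \emph{Lagrange multipliers} \cite[Section 28]{Roc70}. Let a finite convex
function be minimized subject to finitely many linear constraints $c_j^Tz=d_j$
or $c_j^Tz\le d_j$. A feasible point is optimal if and only if the negative of
some subgradient there is a linear combination of the $c_j$ of the tight
constraints, with nonnegative coefficients for the inequalities.
\item \emph{Chernoff's bound.} Let $X_1,X_2,\dots$ be i.i.d.\ with
$Ee^{|X_1|}<\infty$. For each $\eta>0$ there is $c>0$ such that
$P(|X_1+\dots+X_j-jEX_1|\ge\eta j)\le2e^{-cj}$ for all $j$.
\end{itemize}
The restriction of $A$ to a fixed subspace $L$ is again a Gaussian matrix, so it
has rank $\min(m,\dim L)$ almost surely. Only finitely many subspaces will
occur, and we discard the null event on which this fails for one of them. In
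particular, $A^T$ is injective and any $m$ columns of $A$ are linearly
independent.

Permuting the columns of $A$ and changing their signs does not change its law.
We may therefore let the prescribed support be $S=\{1,\dots,k\}$ and the
prescribed signs be positive. With $y=Ax$, consider the events
\begin{align*}
\cR&=\{\text{every $x\ge0$ vanishing outside $S$ is the unique solution of (\ref{eq:l1})}\},\\
\cM&=\{\text{some $x\ge0$ with support exactly $S$ is a solution of (\ref{eq:l1})}\}.
\end{align*}
Clearly $\cR\subset\cM$. We will show that $\cR$ is very likely above the
threshold and that $\cM$ is very unlikely below it. Put
\[
K=\{v\in\R^n:\ v_1=\dots=v_k,\ \ |v_i|\le v_1\text{ for }i>k\}.
\]
Every nonzero $v\in K$ has $v_1>0$. The first lemma is the usual dual
certificate criterion; see Fuchs \cite{Fuc04}.

\begin{lemma}[Dual certificates]
\label{lem:cert}
(a) If $\cM$ holds, then $A^T\nu\in K\setminus\{0\}$ for some $\nu\in\R^m$.
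(b) If $v=A^T\nu\in K\setminus\{0\}$ and the columns of $A$ indexed by
$T=\{i:|v_i|=v_1\}$ are linearly independent, then $\cR$ holds.
\end{lemma}

\begin{proof}
(a) The subgradients of $\|\cdot\|_1$ at a vector $x\ge0$ with support $S$ are
the $v\in K$ with $v_1=1$. If $x$ is optimal, one of them lies in the range of
$A^T$.

(b) Scale $\nu$ so that $v_1=1$, and let $x\ge0$ vanish outside $S$. If $Az=Ax$,
then $\|z\|_1\ge v^Tz=v^Tx=\|x\|_1$. Equality forces $z$ to vanish outside $T$.
Since $S\subset T$, independence of the columns then gives $z=x$.
\end{proof}

From now on $b\in\R^m$ and $g\in\R^n$ are standard Gaussian vectors, and $b$ is
independent of $A$. By a \emph{cone} we mean a Borel set that is invariant under
multiplication by positive numbers.

\begin{lemma}[Least squares]
\label{lem:ls}
Let $L\subset\R^n$ be a fixed subspace of dimension $d<m$. Let $u_L$ minimize
$\|b-Au\|_2$ over $u\in L$, and put $v_L=A^T(b-Au_L)\in L^\perp$. Then for all
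cones $U\subset L$ and $W\subset L^\perp$,
\[
P(u_L\in U,\ v_L\in W)=P(g\in U+W).
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases of $L$ and $L^\perp$, and write $A=[A_1\ A_2]$ and
$g=(g',g'')$ accordingly. The blocks $A_1,A_2$ are independent standard Gaussian
matrices. Both $u_L$ and $r=b-A_1u_L$ are functions of $(A_1,b)$, and $r\ne0$
almost surely because $d<m$. Given $(A_1,b)$, the vector $v_L=A_2^Tr$ is
$\|r\|_2$ times a standard Gaussian vector. Hence
\[
P(u_L\in U,\ v_L\in W)=P(u_L\in U)\,P(g''\in W).
\]
Replacing $A_1$ by $A_1O$, with $O$ orthogonal, preserves the law of $(A_1,b)$
and turns $u_L$ into $O^Tu_L$. If $d\ge1$, then $u_L\ne0$ almost surely, so its
direction is uniform, like that of $g'$. If $d=0$, both vectors vanish. In either
case $P(u_L\in U)=P(g'\in U)$, and the product above equals $P(g\in U+W)$.
\end{proof}

\section{The exact weak threshold -- general $x$}
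\label{sec:general}

Lemma \ref{lem:cert} leads us to ask whether the polyhedral cone
\[
D=\{\nu\in\R^m:\ A^T\nu\in K\}
\]
contains a nonzero point. We test this with a single candidate: let $\hnu$ be
the point of $D$ closest to $b$.

\paragraph{Step 1: $\hnu$ is a least-squares residual.}
A \emph{pattern} is a vector $\sigma\in\{-1,0,1\}^n$ with
$\sigma_1=\dots=\sigma_k=1$. Write $T$ for its support and $|\sigma|$ for the
size of $T$, and set
\begin{align*}
L_\sigma&=\{u\in\R^n:\ u_i=0\text{ for }i\notin T,\ \ \sigma^Tu=0\},\\
U_\sigma&=\{u\in L_\sigma:\ \sigma_iu_i\ge0\text{ for }i\in T\setminus S\},\\
W_\sigma&=\{v\in\R^n:\ v_1>0,\ \ v_i=\sigma_iv_1\text{ for }i\in T,\ \
|v_i|<v_1\text{ for }i\notin T\}.
\end{align*}
Then $\dim L_\sigma=|\sigma|-1$ and $W_\sigma\subset L_\sigma^\perp$. The cones
$W_\sigma$ partition $K\setminus\{0\}$ according to which constraints are tight.

Let $e_1,\dots,e_n$ be the standard basis, and suppose that
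$A^T\nu\in W_\sigma$. The equalities defining $D$ have normals $A(e_i-e_1)$,
$i\in S$. The inequalities that are tight at $\nu$ have normals
$A(\sigma_ie_i-e_1)$, $i\in T\setminus S$. The linear combinations of these
normals, with nonnegative coefficients for the second kind, form exactly the set
$AU_\sigma$. By the multiplier rule, $\nu$ minimizes $\frac12\|b-\nu\|_2^2$ over
$D$ if and only if $b-\nu\in AU_\sigma$. Therefore
\begin{equation}
A^T\hnu\in W_\sigma\quad\Longleftrightarrow\quad
A^T(b-Au)\in W_\sigma\ \text{ for some }u\in U_\sigma, \label{eq:kkt}
\end{equation}
and in that case $\hnu=b-Au$.

The condition on the right makes $b-Au$ nonzero and orthogonal to $AL_\sigma$.
If $|\sigma|>m$ this is impossible, because then $AL_\sigma=\R^m$. If
$|\sigma|\le m$, the orthogonality says that $u$ is the least-squares solution
$u_{L_\sigma}$. So (\ref{eq:kkt}) is the event
$\{u_{L_\sigma}\in U_\sigma,\ v_{L_\sigma}\in W_\sigma\}$. Applying Lemma
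\ref{lem:ls} and summing over these disjoint events, we get
\begin{equation}
P(\hnu\ne0)=\sum_{|\sigma|\le m}P(g\in U_\sigma+W_\sigma). \label{eq:sum}
\end{equation}

\paragraph{Step 2: the candidate decides recovery, up to a factor of two.}
If $\hnu\ne0$, then by Step 1 the pattern of $A^T\hnu$ has $|\sigma|\le m$. The
corresponding columns of $A$ are independent, so $\cR$ holds by Lemma
\ref{lem:cert}(b). Conversely, fix $A$ for which $\cM$ holds. By Lemma
\ref{lem:cert}(a), $D$ contains some $\nu\ne0$. With probability $1/2$ we have
$b^T\nu>0$. A small positive multiple of $\nu$ is then closer to $b$ than the
origin is, so $\hnu\ne0$. Thus
\begin{equation}
P(\hnu\ne0)\le P(\cR)\le P(\cM)\le2P(\hnu\ne0). \label{eq:sandwich}
\end{equation}

\paragraph{Step 3: evaluating the sum.}
For $t\in\R$ let
\[
h(t)=\sum_{i\le k}(g_i-t)+\sum_{i>k}(|g_i|-t)_+,\qquad
N(t)=k+\#\{i>k:\ |g_i|\ge t\}.
\]
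The function $h$ is continuous and decreases strictly from $+\infty$ to
$-\infty$. Let $\tau$ be its root.

Suppose that $g=u+v$ with $u\in U_\sigma$ and $v\in W_\sigma$, and put
$t=v_1>0$. For $i\in T\setminus S$ we have $\sigma_ig_i=\sigma_iu_i+t\ge t$, and
for $i\notin T$ we have $|g_i|=|v_i|<t$. Hence
\begin{equation}
\sigma_i=\sign(g_i)\,\mathbf 1\{|g_i|\ge t\}\quad(i>k),\qquad
u_i=g_i-\sigma_it\quad(i\in T). \label{eq:soft}
\end{equation}
These formulas give $\sigma^Tu=h(t)$, so $t=\tau$. Conversely, if $\tau>0$, then
(\ref{eq:soft}) with $t=\tau$ defines a pattern $\sigma$ and a vector
$u\in U_\sigma$ with $g-u\in W_\sigma$. So $g$ lies in one of the sets
$U_\sigma+W_\sigma$ if and only if $\tau>0$. The pattern is then unique, and
$|\sigma|=N(\tau)$. Now (\ref{eq:sum}) becomes
\begin{equation}
P(\hnu\ne0)=P\bigl(\tau>0,\ N(\tau)\le m\bigr). \label{eq:exact}
\end{equation}

\paragraph{Step 4: the law of large numbers.}
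Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function. For $t\ge0$ put
\[
q(t)=2(1-\beta)\varphi(t),\qquad
\theta(t)=\beta+2(1-\beta)(1-\Phi(t)),\qquad
H(t)=q(t)-t\theta(t).
\]
Since $E(g_1-t)_+=\varphi(t)-t(1-\Phi(t))$, we have $Eh(t)=nH(t)$ and
$EN(t)=n\theta(t)$. From $q'=-tq$ and $\theta'=-q$ we get
$H'=-\theta\le-\beta$. Also $H(0)>0$. So $H$ has a unique root $t_*$, which is
positive, and we define
\begin{equation}
\alpha_w=\theta(t_*). \label{eq:alphaw}
\end{equation}
Given $\eta>0$, fix $0<t_-<t_*<t_+$ with $\theta(t_-)<\alpha_w+\eta$ and
$\theta(t_+)>\alpha_w-\eta$. By Chernoff's bound, with overwhelming probability
\[
h(t_-)>0>h(t_+),\qquad N(t_-)<(\alpha_w+\eta)n,\qquad N(t_+)>(\alpha_w-\eta)n.
\]
The first two inequalities give $t_-<\tau<t_+$. As $N$ is nonincreasing, with
overwhelming probability
\begin{equation}
\tau>0\quad\text{and}\quad|N(\tau)-\alpha_wn|<\eta n. \label{eq:lln}
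\end{equation}

These four steps prove the theorem. In its statement $\erfinv$ is the inverse of
$\erf(s)=2\Phi(\sqrt2\,s)-1$.

\begin{theorem}[Exact weak threshold]
\label{thm:general}
Fix $\alpha,\beta\in(0,1)$, and let $m=\alpha n$ and $k=\beta n$. Let the
$m\times n$ matrix $A$ have independent standard normal entries. Prescribe a
support of size $k$ and signs on it. The equation
\begin{equation}
\boxed{\ (1-\beta)\sqrt{\frac2\pi}\;
\frac{e^{-\left(\erfinv\frac{1-\alpha_w}{1-\beta}\right)^2}}{\alpha_w}
-\sqrt2\,\erfinv\frac{1-\alpha_w}{1-\beta}=0\ } \label{eq:fund}
\end{equation}
has a unique solution $\alpha_w\in(\beta,1)$, and the following hold.
\begin{enumerate}
\item If $\alpha>\alpha_w$, then with overwhelming probability every $x$ with
the prescribed support and signs (zero entries being allowed) is the unique
solution of (\ref{eq:l1}) for $y=Ax$.
\item If $\alpha<\alpha_w$, then with overwhelming probability no $x$ with
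exactly the prescribed support and signs is a solution of (\ref{eq:l1}) for
$y=Ax$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\theta$ maps $(0,\infty)$ bijectively onto $(\beta,1)$, with
inverse $a\mapsto\sqrt2\,\erfinv\frac{1-a}{1-\beta}$. Under this substitution
(\ref{eq:fund}) reads $q(t)/\theta(t)-t=0$, that is, $H(t)=0$. Its unique
solution is therefore (\ref{eq:alphaw}). Take $\eta=|\alpha-\alpha_w|$ in
(\ref{eq:lln}). The probability in (\ref{eq:exact}) is then exponentially close
to $1$ if $\alpha>\alpha_w$, and exponentially close to $0$ if
$\alpha<\alpha_w$. Both claims follow from (\ref{eq:sandwich}).
\end{proof}

\paragraph{The formulation with $\epsilon$'s.}
Equation (\ref{eq:fund}) is what \cite{Sto13} calls the fundamental
characterization. Theorem 3 of that paper is phrased with auxiliary small
constants, and we check that it follows from Theorem \ref{thm:general} whatever
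their values in $[0,1)$. Write its parameter $\hat\theta_w$ as $\theta(t)$,
abbreviate $q=q(t)$ and $\theta=\theta(t)$, and let
$\rho(t)=\theta+tq-q^2/\theta$. The hypotheses of its two parts become
\begin{align}
(1-\epsilon)\frac q\theta&=\sqrt2\,\erfinv\Bigl((1+\epsilon)\erf\frac t{\sqrt2}\Bigr),
&\alpha&>\rho(t); \label{eq:eps1}\\
(1+\epsilon)\frac q\theta&=\sqrt2\,\erfinv\Bigl((1-\epsilon)\erf\frac t{\sqrt2}\Bigr),
&\alpha&<\frac{(1-\epsilon_2)(\theta+tq)-(1+\epsilon_3)^2q^2/\theta}{(1+\epsilon_1)^2}.
\label{eq:eps2}
\end{align}
We have $\rho(t_*)=\alpha_w$ and $\rho'=-q\,(t-q/\theta)^2\le0$. The equation in
(\ref{eq:eps1}) gives $q/\theta\ge t$, so $t\le t_*$ and
$\alpha>\rho(t)\ge\alpha_w$. The equation in (\ref{eq:eps2}) gives
$q/\theta\le t$, so $t\ge t_*$ and $\alpha<\rho(t)\le\alpha_w$. The
corresponding part of Theorem \ref{thm:general} applies in each case. In the
second case \cite{Sto13} asserts that some $x$ with the prescribed support and
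signs is not recovered, and we have shown this for all of them.

\section{The exact weak threshold -- signed $x$}
\label{sec:signed}

When $x$ is known in advance to be nonnegative, (\ref{eq:l1}) is replaced by
\begin{equation}
\min_z\|z\|_1\quad\text{subject to}\quad Az=y,\quad z\ge0. \label{eq:l1signed}
\end{equation}
The argument is the same with the absolute values removed. The one new point is
that $v_1>0$ is no longer automatic. Define $\cR^+$ and $\cM^+$ as before, using
(\ref{eq:l1signed}), and put
\[
K^+=\{v\in\R^n:\ v_1=\dots=v_k,\ \ v_i\le v_1\text{ for }i>k\}.
\]

\begin{lemma}[Dual certificates, signed $x$]
\label{lem:certsigned}
(a) If $\cM^+$ holds, then $A^T\nu\in K^+\setminus\{0\}$ for some $\nu\in\R^m$.
(b) If $v=A^T\nu\in K^+$, $v_1>0$, and the columns of $A$ indexed by
$T=\{i:v_i=v_1\}$ are linearly independent, then $\cR^+$ holds.
\end{lemma}

\begin{proof}
(a) The multiplier rule for the objective $\sum_iz_i$ gives a vector $v=A^T\nu$
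with $v_i=1$ on $S$ and $v_i\le1$ elsewhere.
(b) Scale so that $v_1=1$. Every feasible $z$ satisfies
$\|z\|_1\ge v^Tz=v^Tx=\|x\|_1$. Equality forces $z$ to vanish outside $T$, and
hence $z=x$.
\end{proof}

Let $\hnu$ now be the point of $\{\nu:A^T\nu\in K^+\}$ closest to $b$. We use
only the patterns $\sigma\in\{0,1\}^n$, keep $L_\sigma$ and $U_\sigma$, and
partition $K^+\setminus\{0\}$ into the cones
\[
W_\sigma^+=\{v\ne0:\ v_i=v_1\text{ for }i\in T,\ \ v_i<v_1\text{ for }i\notin T\}
\subset L_\sigma^\perp.
\]
When $A^T\nu\in W_\sigma^+$, the tight constraints have the same normals as in
Step 1. So, as in that step, $A^T\hnu\in W_\sigma^+$ is impossible for
$|\sigma|>m$, while for $|\sigma|\le m$ and every cone $W\subset W_\sigma^+$,
\begin{equation}
P(A^T\hnu\in W)=P(u_{L_\sigma}\in U_\sigma,\ v_{L_\sigma}\in W)
=P(g\in U_\sigma+W). \label{eq:lawsigned}
\end{equation}

Define $h^+$ and $N^+$ by writing $g_i$ for $|g_i|$ in $h$ and $N$, and let
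$\tau^+$ be the root of $h^+$. Let $|\sigma|\le m$. The calculation of Step 3
shows that $g=u+v$ for some $u\in U_\sigma$ and $v\in W_\sigma^+$ if and only if
$\sigma_i=\mathbf 1\{g_i\ge\tau^+\}$ for all $i>k$, and that then $v_1=\tau^+$.
(The requirement $v\ne0$ is automatic, since $|\sigma|<n$ leaves an index with
$v_i<v_1$.) Sum (\ref{eq:lawsigned}) over these patterns, first with
$W=W_\sigma^+$ and then with $W=W_\sigma^+\cap\{v_1>0\}$. This gives
\[
P(\hnu\ne0)=P\bigl(N^+(\tau^+)\le m\bigr),\qquad
P\bigl((A^T\hnu)_1>0\bigr)=P\bigl(\tau^+>0,\ N^+(\tau^+)\le m\bigr).
\]
Step 2, with Lemma \ref{lem:certsigned} in place of Lemma \ref{lem:cert}, now
yields
\begin{equation}
P\bigl(\tau^+>0,\ N^+(\tau^+)\le m\bigr)\le P(\cR^+)\le P(\cM^+)
\le2P\bigl(N^+(\tau^+)\le m\bigr). \label{eq:sandwichsigned}
\end{equation}

Finally, for $t\in\R$ put
\[
q^+(t)=(1-\beta)\varphi(t),\qquad
\theta^+(t)=\beta+(1-\beta)(1-\Phi(t)),\qquad
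H^+(t)=q^+(t)-t\theta^+(t).
\]
Then $Eh^+(t)=nH^+(t)$, $EN^+(t)=n\theta^+(t)$, $(H^+)'=-\theta^+\le-\beta$ and
$H^+(0)>0$. So $H^+$ has a unique root $t_*^+$, which is positive. Let
$\alpha_w^+=\theta^+(t_*^+)$. Step 4 applies unchanged: for each $\eta>0$, with
overwhelming probability
\begin{equation}
\tau^+>0\quad\text{and}\quad|N^+(\tau^+)-\alpha_w^+n|<\eta n. \label{eq:llnsigned}
\end{equation}

\begin{theorem}[Exact weak threshold, signed $x$]
\label{thm:signed}
Let $\alpha,\beta$ and $A$ be as in Theorem \ref{thm:general}, and prescribe a
support of size $k$. The equation
\begin{equation}
\boxed{\ \frac{1-\beta}{\sqrt{2\pi}}\;
\frac{e^{-\left(\erfinv\left(2\frac{1-\alpha_w^+}{1-\beta}-1\right)\right)^2}}{\alpha_w^+}
-\sqrt2\,\erfinv\Bigl(2\frac{1-\alpha_w^+}{1-\beta}-1\Bigr)=0\ } \label{eq:fundsigned}
\end{equation}
has a unique solution $\alpha_w^+\in(\beta,1)$, and the following hold.
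\begin{enumerate}
\item If $\alpha>\alpha_w^+$, then with overwhelming probability every $x\ge0$
vanishing outside the prescribed support is the unique solution of
(\ref{eq:l1signed}) for $y=Ax$.
\item If $\alpha<\alpha_w^+$, then with overwhelming probability no $x\ge0$ with
exactly the prescribed support is a solution of (\ref{eq:l1signed}) for $y=Ax$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\theta^+$ maps $\R$ bijectively onto $(\beta,1)$, with inverse
$a\mapsto\sqrt2\,\erfinv(2\frac{1-a}{1-\beta}-1)$. This substitution turns
(\ref{eq:fundsigned}) into $H^+(t)=0$. Both claims follow from
(\ref{eq:sandwichsigned}) and (\ref{eq:llnsigned}) with
$\eta=|\alpha-\alpha_w^+|$.
\end{proof}

\paragraph{The formulation with $\epsilon$'s.}
Theorem 5 of \cite{Sto13} follows as before. Write its parameter as
$\theta^+(t)$ and drop the superscripts $+$. Its hypotheses are (\ref{eq:eps1})
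and (\ref{eq:eps2}) with two changes. The right-hand sides of the equations
become $\Phi^{-1}((1\pm\epsilon)\Phi(t))$, and $tq$ becomes $|t|q$ in the bounds
on $\alpha$. The function $\rho=\theta+tq-q^2/\theta$ is still nonincreasing,
with $\rho(t_*)=\alpha_w$. In the first case $q/\theta\ge t$ and $|t|q\ge tq$,
so $\alpha>\rho(t)\ge\alpha_w$. In the second case $t\ge q/\theta>0$, so $|t|=t$
and $\alpha<\rho(t)\le\alpha_w$.

\section{Discussion}
\label{sec:discuss}

We obtained both sides of the weak threshold from one identity,
(\ref{eq:exact}), which is valid in every dimension. Since it is an equality,
the failure half costs only the factor of two in (\ref{eq:sandwich}), and there
are no upper and lower estimates of a width or a statistical dimension to match.
The proof also gives the threshold a direct meaning. Above the threshold, the
certificate $A^T\hnu$ attains its largest absolute value at about $\alpha_wn$
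coordinates, and by Step 1 it can do so at no more than $m$.

The closest earlier work is in conic integral geometry, where
(\ref{eq:exact}) is known in another form. Let $C$ be the polar cone of $K$,
which is the descent cone of the $\ell_1$ norm at $x$. Then $P(\hnu=0)$ is the
expected solid angle of $AC$. G\"otze, Kabluchko and Zaporozhets \cite{GKZ19}
show that this angle is the sum of the conic intrinsic volumes of $C$ of index
at least $m$, and they credit the version for orthogonal projections to
Glasauer. They derive it from the conic Crofton formula. In the same language,
(\ref{eq:sandwich}) plays the role of the comparison between the probability of
recovery and a tail sum of intrinsic volumes in \cite{ALMT14}. Our contribution
is the proof: the identity is obtained directly from least squares, and in a
form to which the scalar law of large numbers applies. We are not aware of an
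earlier proof of the threshold along these lines.

The individual steps also have ancestors. Conditioning on some columns of $A$,
so that the inner products of the others with a candidate certificate become
independent Gaussians, is familiar from Wainwright \cite{Wai09} and Cand\`es and
Recht \cite{CR13}. They use the true support alone, whereas we sum over all
possible tight sets. Step 3 is an instance of the decomposition of space by the
faces of a cone and their normal cones; see McMullen \cite{McM75} and Amelunxen
and Lotz \cite{AL17}. The equation $h(\tau)=0$ appears, in terms of order
statistics, in Stojnic's auxiliary optimization problem \cite{Sto09,Sto13},
whose index $c_w$ corresponds to $n-N(\tau)$. Slawski and Hein
\cite[Proposition 2]{SH13} describe the law of an active-set size in a related
setting, nonnegative least squares with an equicorrelated design.

The simplicity has a price in scope. We use the fact that $K$ has finitely many
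faces. The methods of \cite{Gor88} and \cite{ALMT14} also handle non-polyhedral
problems, such as block-sparse and low-rank recovery, about which we make no
claim.

\end{document}
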